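# Sectional curvature and local isometries of the Siegel metric on the moduli space of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the metric that the period map induces on the moduli space of curves of genus $g\ge 4$. We show that at a general curve its sectional curvature takes both signs, and that at every non-hyperelliptic curve its holomorphic bisectional curvature has zeros. We also show that every local isometry is induced by an extended mapping class. The tools are the second fundamental form of the Torelli map, the Bergman kernel, analytic continuation and monodromy.

## 1. Introduction

The subject of this paper is the Riemannian geometry of the Jacobian locus. The period map is an immersion outside the hyperelliptic locus, so the symmetric metric of the Siegel space pulls back to a Kähler metric on the non-hyperelliptic part $\mathcal T^0$ of the Teichmüller space $\mathcal T$. This is the *Siegel metric*. In genus $3$ it is locally symmetric and non-positively curved. From genus $4$ on, the Jacobian locus has positive codimension and its second fundamental form contributes to the curvature.

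This form was computed by Colombo, Pirola and Tortora [CPT]. Colombo, Frediani and Ghigi [CFG] then described it as the multiplication by a meromorphic form $\eta$ on the square of the curve. Its main application has been to totally geodesic subvarieties (see [CFG], [FP]). As for the curvature, the Gauss equation shows that the holomorphic bisectional curvature is non-positive and that the Ricci curvature is negative. Colombo and Frediani [CF] computed the holomorphic sectional curvature along Schiffer variations.

We address two questions that, as far as we know, have remained unanswered: the sign of the Riemannian sectional curvature, and the description of the isometries. For comparison, the Weil–Petersson metric has negative sectional curvature ([Tr], [Wo]). Its global isometries, like those of the Teichmüller metric, are extended mapping classes ([MW], [Ro]).

For the first question the answer is as follows (see Theorem 7.1).

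**Theorem 1.1.** *Let $g\ge4$. There is a closed nowhere dense subset $\mathcal S\subset\mathcal T^0$ of measure zero such that, at every point outside $\mathcal S$, the sectional curvature of the Siegel metric takes both positive and negative values. In particular, no non-empty open subset of $\mathcal T^0$ is locally CAT(0).*

The positively curved planes can be chosen to contain Schiffer variations. We do not determine whether $\mathcal S$ can be taken to be empty.

For the second question we obtain a rigidity statement that is already local (see Theorem 6.2).

**Theorem 1.2.** *Let $g\ge4$. Every Riemannian isometry between connected open subsets of $\mathcal T^0$ is the restriction of an element of the extended mapping class group.*

Both theorems fail in genus $3$.

Let us outline the proof of Theorem 1.1. Given a point $p$ of a curve $C$, we first find a space of at least $g-1$ dimensions of tangent vectors having zero bisectional curvature with the Schiffer variation at $p$ (Proposition 3.1). It is defined by two conditions. One involves $\eta$ and is holomorphic in $p$; the other involves the Bergman kernel and is antiholomorphic in $p$. If the sectional curvature is non-positive, this space lies in the kernel of the second fundamental form of a certain quadric containing the canonical curve (Proposition 3.2).

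Thus an inequality has produced a real analytic identity. By analytic continuation, the two conditions can now be imposed at two independent points. We fix the second point and let the first one run through zeros of $\eta$. Under a genericity assumption on $\eta$ and the Bergman kernel, this forces the quadric to have rank one, which is impossible.

The assumption is not algebraic in the moduli of $C$. To verify it we use analytic continuation again, moving $H^{0,1}$ while keeping $H^{1,0}$ fixed. By monodromy, $\eta$ and the Bergman form may then be replaced by arbitrary forms of the same kind, and the verification becomes elementary.

The device of separating a variable from its conjugate goes back, in Kähler geometry, to Calabi [Ca], whose rigidity argument we also use for Theorem 1.2. The zeros of $\eta$ were used to study the second fundamental form in [FP].

The paper is organized as follows. Section 2 collects the facts we need about the metric and the second fundamental form. In Section 3 we construct the directions of zero bisectional curvature. In Section 4 we introduce the genericity assumption, and in Section 5 we prove that it holds for a general curve. Section 6 is devoted to local isometries. In Section 7 we prove the main theorem.

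## 2. Notation and preliminaries

We fix a closed oriented surface $\Sigma$ of genus $g\ge4$. For $t\in\mathcal T$, we denote by $C_t$ the corresponding marked curve and by $\tau(t)$ its period matrix. We put $H_t=H^0(C_t,K)\subset H^1(\Sigma,\mathbb C)$.

When the curve $C$ is fixed, it is non-hyperelliptic and we write
$$H=H^0(C,K),\qquad T=H^1(C,T_C)=H^0(C,2K)^*,\qquad I_2=\operatorname{Ker}\big(\operatorname{Sym}^2H\to H^0(C,2K)\big).$$
Forms are evaluated at points by means of local coordinates. Up to a scalar, the Schiffer variation $\xi_p\in T$ is the evaluation of quadratic differentials at $p$.

We shall often use the following *uniqueness principle*: a holomorphic function of $(x,\bar y)$ that vanishes for $x=y$ near a point vanishes identically near that point. The same holds in the presence of further parameters.

### The Siegel metric

Choose a basis $\omega_1,\dots,\omega_g$ of $H$, orthonormal for the Hodge product. We identify $a\in T$ with the symmetric matrix $(a(\omega_i\omega_j))$. Up to a constant, this is the differential of the period map in the bounded model of the Siegel space centered at the Jacobian of $C$. In particular,
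$$\xi_p=v\,{}^tv,\qquad v={}^t(\omega_1(p),\dots,\omega_g(p)).$$

The normal space is $I_2^*$. It carries the induced Hermitian product, which we take to be linear in the first variable. We denote the second fundamental form by $\sigma\colon \operatorname{Sym}^2T\to I_2^*$.

In the bounded model, a Kähler potential is
$$-\log\det(1-Z\bar Z)=\operatorname{tr}(Z\bar Z)+\tfrac12\operatorname{tr}(Z\bar ZZ\bar Z)+\cdots.$$
Choose coordinates on $\mathcal T^0$ in which the second derivatives of the period map at $C$ are normal vectors; they are then the values of $\sigma$. Differentiating the potential four times, we obtain the Gauss equation
$$R(a,\bar b,c,\bar d)=-\langle\sigma(a,c),\sigma(b,d)\rangle-2\operatorname{tr}(a\bar b c\bar d).\tag{2.1}$$
In particular, the bisectional curvature is given by
$$R(a,\bar a,c,\bar c)=-\|\sigma(a,c)\|^2-2\|c\bar a\|^2.\tag{2.2}$$
Hence the holomorphic sectional curvature and the Ricci curvature are negative.

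As on any Kähler manifold, the sectional curvature of the real plane spanned by $a+\bar a$ and $c+\bar c$ has the sign of
$$R(a,\bar a,c,\bar c)-\operatorname{Re}R(c,\bar a,c,\bar a).\tag{2.3}$$
This expression is zero if the two real vectors are dependent.

### Bidifferentials

By a *bidifferential* we mean a symmetric section $\beta$ of $(K\boxtimes K)(2\Delta)$ on $C\times C$ with principal part $dx\,dy/(x-y)^2$ along the diagonal $\Delta$. Bidifferentials form an affine space over $\operatorname{Sym}^2H$. The form $\beta_p=\beta(p,\cdot)$ has a double pole at $p$ and no residue, so it has a class $[\beta_p]\in H^1(C,\mathbb C)$.

**Lemma 2.1.** *For each Lagrangian subspace $\Lambda\subset H^1(\Sigma,\mathbb C)$ transverse to $H_t$, there is a unique bidifferential $\beta^\Lambda$ on $C_t$ such that $[\beta^\Lambda_p]\in\Lambda$ for all $p$. Every bidifferential arises in this way. Moreover, $\beta^\Lambda$ depends holomorphically on $(t,\Lambda)$, and algebraically on $\Lambda$ when $t$ is fixed.*

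*Proof.* Write a cohomology class as the pair $(x,y)$ of its $A$-periods and $B$-periods, and let $u_1,\dots,u_g$ be the normalized holomorphic forms. The fundamental bidifferential $\beta^0$ depends holomorphically on $t$, and $[\beta^0_p]=(0,2\pi i\,u(p))$ (see [Fa, Chapter II]).

The Lagrangian subspaces transverse to $H_t=\{y=\tau x\}$ are those of the form $\{x=M(y-\tau x)\}$, with $M$ symmetric. The bidifferential attached to $M$ is $\beta^0+2\pi i\sum M_{ij}u_i\otimes u_j$. ∎

We denote by $\eta$ the bidifferential attached to $\Lambda=\overline H=H^{0,1}(C)$.

### The second fundamental form

A quadric $Q\in I_2$ is a symmetric section of $K\boxtimes K$ vanishing on $\Delta$. By symmetry it vanishes there to order at least $2$, so $Q(p,\cdot)\in H^0(K-2p)$. Put
$$II(Q)=Q\circ\sigma\in\operatorname{Sym}^2H^0(2K).$$
We also regard $II(Q)$ as a linear map $T\to H^0(2K)$.

**Theorem 2.2** ([CPT], [CFG, Section 3]). *Up to a non-zero constant, $II(Q)$ is the section $Q\cdot\eta$ of $2K\boxtimes2K$.*

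For $r\in C$, define $Q_r\in I_2$ by
$$Q_r(\nu)=\langle\nu,\sigma(\xi_r,\xi_r)\rangle,\qquad \nu\in I_2^*.\tag{2.4}$$
In a local chart, $Q_r$ depends antiholomorphically on $r$. The next lemma is the well-known non-vanishing of the second Gaussian map.

**Lemma 2.3.** *The quadric $Q_r$ is non-zero for all but finitely many $r$.*

*Proof.* Since $g\ge4$, there is a line bundle $L$ of degree $g-1$ with $h^0(L)=h^0(K-L)\ge2$. Take independent sections $s_1,s_2$ of $L$ and $t_1,t_2$ of $K-L$. Then
$$Q(x,y)=\big(s_1(x)s_2(y)-s_2(x)s_1(y)\big)\big(t_1(x)t_2(y)-t_2(x)t_1(y)\big)$$
belongs to $I_2$ and vanishes on $\Delta$ to order exactly $2$. So $(Q\eta)|_\Delta\neq0$. By Theorem 2.2, $\sigma(\xi_r,\xi_r)\ne0$ outside the zeros of this section. ∎

### Monodromy

Let $\mathrm{LG}$ be the Lagrangian Grassmannian of $H^1(\Sigma,\mathbb C)$. Let $\mathcal F$ be the variety of flags $\Lambda'\subset\Lambda$, where $\Lambda\in\mathrm{LG}$ and $\Lambda'$ is a hyperplane of $\Lambda$.

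**Lemma 2.4.**

1. *For every non-empty open set $U\subset\mathcal T$, the subspaces $H_t$ with $t\in U$ are Zariski dense in $\mathrm{LG}$.*
2. *The flags $\overline{H^0(C_s,K-r)}\subset\overline{H_s}$, with $s\in\mathcal T$ and $r\in C_s$, are Zariski dense in $\mathcal F$.*

*Proof.* In (1) we may take $U=\mathcal T$, by the identity theorem. Both sets are then invariant under $\mathrm{Sp}(2g,\mathbb Z)$, since the mapping class group surjects onto it. This group is Zariski dense in $\mathrm{Sp}(2g,\mathbb C)$, which acts transitively on $\mathrm{LG}$ and on $\mathcal F$. ∎

## 3. Directions of zero bisectional curvature

The *Bergman form* of a point $r\in C$ is
$$\kappa_r=\sum_i\overline{\omega_i(r)}\,\omega_i\in H.$$
It is non-zero, it is antiholomorphic in $r$, and it spans the Hermitian orthogonal complement of $H^0(K-r)$.

Given a bidifferential $\beta$, a non-zero form $\omega\in H$ and a point $p\in C$, we set
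$$E(\beta,\omega,p)=\beta_p\cdot H^0(K-2p)+\omega\cdot H\subset H^0(2K).$$
The two summands have dimensions $g-2$ and $g$. Hence the annihilator of $E(\beta,\omega,p)$ in $T$ has dimension at least $g-1$.

**Proposition 3.1.** *If $\zeta\in T$ annihilates $E(\eta,\kappa_p,p)$, then $\sigma(\xi_p,\zeta)=0$ and $\zeta\bar\xi_p=0$. In particular, for every non-hyperelliptic curve $C$ and every $p\in C$, there is a subspace of $T$ of dimension at least $g-1$ on which $R(\xi_p,\bar\xi_p,\zeta,\bar\zeta)=0$.*

*Proof.* By Theorem 2.2, for every $Q\in I_2$ the number $Q(\sigma(\xi_p,\zeta))$ is proportional to $\zeta(\eta_p\cdot Q(p,\cdot))$. This is zero because $Q(p,\cdot)\in H^0(K-2p)$.

Next write $\xi_p=v\,{}^tv$. The entries of the vector $\zeta\bar v$ are the numbers $\zeta(\omega_i\kappa_p)$, which vanish. So $\zeta\bar\xi_p=0$. The last assertion follows from (2.2). ∎

**Proposition 3.2.** *Assume that every real plane containing $\xi_p+\bar\xi_p$ has non-positive sectional curvature. Then*
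$$\operatorname{Im}II(Q_p)\subset E(\eta,\kappa_p,p).$$

*Proof.* Consider on $T$ the semipositive Hermitian form $h$ and the symmetric bilinear form $b$ given by
$$h(c)=-R(\xi_p,\bar\xi_p,c,\bar c),\qquad b(c,c')=R(c,\bar\xi_p,c',\bar\xi_p).$$
By (2.3), we have $-\operatorname{Re}b(c,c)\le h(c)$ for all $c$. Multiplying $c$ by scalars of modulus one, we get $|b(c,c)|\le h(c)$.

Let $\zeta$ annihilate $E(\eta,\kappa_p,p)$. By Proposition 3.1, it lies in the kernel of $h$. Therefore
$$|b(c+\lambda\zeta,c+\lambda\zeta)|\le h(c)\qquad\text{for all }c\in T,\ \lambda\in\mathbb C.$$
A bounded polynomial is constant, so $b(\zeta,c)=0$. Since $\zeta\bar\xi_p=0$, formulas (2.1) and (2.4) give
$$II(Q_p)(\zeta,c)=\langle\sigma(\zeta,c),\sigma(\xi_p,\xi_p)\rangle=-b(\zeta,c)=0.$$
Thus $\zeta$ annihilates the image of $II(Q_p)$. ∎

## 4. Separating pairs

The sum defining $E(\beta,\omega,p)$ need not be direct, so it is convenient to work with exterior products. Choose a basis $\alpha_1,\dots,\alpha_{g-2}$ of $H^0(K-2p)$ and put
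$$w(\beta,\omega,p)=\beta_p\alpha_1\wedge\dots\wedge\beta_p\alpha_{g-2}\wedge\omega\omega_1\wedge\dots\wedge\omega\omega_g\in\textstyle\bigwedge^{2g-2}H^0(2K).$$
Changing the bases or the local coordinate multiplies $w$ by a non-zero scalar. Since $h^0(K-2p)=g-2$ is constant, $w$ can locally be chosen to vary holomorphically with $(C,\beta,\omega,p)$.

If the sum is direct, then $q\wedge w=0$ means that $q\in E(\beta,\omega,p)$. Otherwise $w=0$.

We say that the pair $(\beta,\omega)$ is *separating* if
$$\{q\in H^0(2K)\mid q\wedge w(\beta,\omega,p)=0\text{ for all }p\in C\}=\omega\cdot H.$$

**Remark 4.1.** Put $k=2g-3$. For $\mathbf p=(p_1,\dots,p_k)\in C^k$, consider the linear map
$$\Phi(\beta,\omega,\mathbf p)\colon H^0(2K)\longrightarrow\Big(\textstyle\bigwedge^{2g-1}H^0(2K)\Big)^{\oplus k},\qquad q\longmapsto\big(q\wedge w(\beta,\omega,p_i)\big)_i.$$
Its kernel contains $\omega\cdot H$, so its rank is at most $k$. The pair $(\beta,\omega)$ is separating if and only if the rank equals $k$ for some $\mathbf p$. In particular, this is an open condition.

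**Proposition 4.2.** *Every non-hyperelliptic curve carries a separating pair.*

*Proof.* Choose $\omega\in H$ with reduced zero divisor $Z$. We claim that a general bidifferential $\beta$ has the following properties for all distinct $z,z'\in Z$:

1. $\beta(z,z')\neq0$;
2. $\beta_z$ and $\beta_{z'}$ have no common zero.

These conditions are Zariski open, so it is enough to realize them for one pair $z,z'$ at a time. We obtain (1) by adding to $\beta$ a multiple of $\alpha\otimes\alpha$, where $\alpha\in H$ vanishes at neither point. The zeros of $\beta_z$ are then different from $z$ and $z'$.

Since $K$ is very ample, there is an $\alpha\in H^0(K-z)$ that vanishes neither at $z'$ nor at any zero of $\beta_z$. Adding $\lambda\,\alpha\otimes\alpha$ to $\beta$ leaves $\beta_z$ unchanged and replaces $\beta_{z'}$ with $\beta_{z'}+\lambda\alpha(z')\alpha$. For general $\lambda$ we obtain (2), and the claim is proved.

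Fix such a $\beta$. Given $z\in Z$, let $p$ be a zero of $\beta_z$. By (1) and (2), we have $p\notin Z$, and $z$ is the only point of $Z$ at which $\beta_p$ vanishes.

We check that $w(\beta,\omega,p)\ne0$. Suppose that $\beta_p\alpha\in\omega\cdot H$ with $\alpha\in H^0(K-2p)$. Then
$$\alpha\in H^0(K-Z+z)=\mathbb C\,\omega.$$
Since $\alpha(p)=0$ and $\omega(p)\ne0$, we get $\alpha=0$. So the sum is direct.

Consequently, $q\wedge w(\beta,\omega,p)=0$ implies $q\in E(\beta,\omega,p)$, and hence $q(z)=0$. As $z\in Z$ is arbitrary, a differential $q$ killed by all the $w(\beta,\omega,p)$ lies in $H^0(2K-Z)=\omega\cdot H$. ∎

## 5. The pairs $(\eta,\kappa_r)$ on a general curve

Let $\mathcal S\subset\mathcal T^0$ be the set of curves on which none of the pairs $(\eta,\kappa_r)$, $r\in C$, is separating. Our goal is to show that this set is small.

**Theorem 5.1.** *The set $\mathcal S$ is closed, and it is locally contained in the zero set of a non-zero real analytic function. In particular, it is nowhere dense and has measure zero.*

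*Proof.* Let $\mathcal X\to\mathcal T^0$ be the $k$-th fiber power of the universal curve, with points $(t,\mathbf p)$. Let $\mathcal Y\to\mathcal T$ be the universal curve, with points $(s,r)$. Denote by $\overline{\mathcal Y}$ the same manifold with the conjugate complex structure, and set
$$\Omega=\{(t,\mathbf p;s,r)\in\mathcal X\times\overline{\mathcal Y}\mid H_t\cap\overline{H_s}=0\}.$$
This is the complement of the proper analytic subset $\det(\tau(t)-\overline{\tau(s)})=0$ in a connected complex manifold. Hence $\Omega$ is connected.

A flag $\Lambda'\subset\Lambda$ with $\Lambda$ transverse to $H_t$ determines a pair $(\beta,\omega)$ on $C_t$, with $\omega$ defined up to a scalar:
$$\beta=\beta^\Lambda,\qquad \mathbb C\,\omega=H_t\cap(\Lambda')^\perp.\tag{5.1}$$
Here the orthogonal is taken for the intersection form. By Lemma 2.1, every pair is obtained from some flag.

At a point of $\Omega$, we apply (5.1) to the flag $\overline{H^0(C_s,K-r)}\subset\overline{H_s}$. This flag is holomorphic on $\overline{\mathcal Y}$. Therefore
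$$\mathcal B=\{\operatorname{rank}\Phi(\beta,\omega,\mathbf p)<k\}$$
is a closed complex analytic subset of $\Omega$.

We claim that $\mathcal B\neq\Omega$. Fix $t\in\mathcal T^0$. By Proposition 4.2 and Remark 4.1, there are a flag and a tuple $\mathbf p$ for which $\Phi$ has rank $k$. With $t$ and $\mathbf p$ fixed, the flags that are transverse to $H_t$ and give rank $k$ thus form a non-empty Zariski open subset of $\mathcal F$. By Lemma 2.4(2), one of them comes from a point $(s,r)\in\mathcal Y$. This proves the claim. Since $\Omega$ is connected, $\mathcal B$ has empty interior.

For $s=t$, the pair (5.1) is $(\eta,\kappa_r)$. So $t\in\mathcal S$ if and only if $\mathcal B$ contains the connected complex manifold
$$F_t=\{(t,\mathbf p;t,r)\}\cong C_t^k\times\overline{C_t}.$$

Fix $t_0$. Around a point of $F_{t_0}$, choose a product chart with holomorphic coordinates $(t,x;\bar s,\bar y)$, where $x$ and $y$ are coordinates along the fibers. Let $f_1,\dots,f_m$ be equations of $\mathcal B$ in this chart. By the identity theorem on $F_t$, a point $t$ near $t_0$ belongs to $\mathcal S$ if and only if
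$$f_j(t,x;\bar t,\bar y)=0\qquad\text{for all }j,x,y.$$
This shows that $\mathcal S$ is closed. If all these real analytic functions of $t$ were identically zero, the uniqueness principle would give $f_j\equiv0$ for all $j$. Then $\mathcal B$ would have an interior point, a contradiction. ∎

## 6. Local isometries

We first show that the metric determines the complex structure $J$ up to sign.

**Lemma 6.1.** *The only parallel orthogonal complex structures on a connected open subset of $\mathcal T^0$ are $J$ and $-J$.*

*Proof.* Let $J'$ be such a structure, and work at one point. Then $J'$ commutes with all the curvature operators.

Let $\rho$ be the Ricci endomorphism. Up to a non-zero factor, $J\rho=\sum_iR(e_i,Je_i)$ for a real orthonormal basis $(e_i)$. So $J'$ commutes with $J\rho$ and with $(J\rho)^2=-\rho^2$. Since $\rho$ is negative definite, $J'$ commutes with $\rho$, and hence with $J$.

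Thus $JJ'$ is a symmetric involution commuting with $J$. Its eigenspaces give an orthogonal decomposition $T=T_1\oplus T_2$ preserved by the curvature operators. For $a\in T_1$ and $c\in T_2$, we get
$$R(a,\bar a,c,\bar c)=R(a,\bar c,c,\bar a)=0.$$
By (2.2), $c\bar a=0$. The symmetric matrices $a$ and $c$ therefore have orthogonal images, and $\operatorname{rank}(a+c)=\operatorname{rank}a+\operatorname{rank}c$.

As $\xi_p$ has rank one, it belongs to $T_1$ or to $T_2$. The Schiffer variations form the bicanonical curve, which is irreducible and spans $\mathbb P(T)$. So one of the $T_i$ is zero, that is, $J'=\pm J$. ∎

**Theorem 6.2.** *Let $f\colon U\to U'$ be a Riemannian isometry between connected open subsets of $\mathcal T^0$. Then $f$ is the restriction of an extended mapping class.*

*Proof.* By Lemma 6.1, $f$ is holomorphic or antiholomorphic. Orientation-reversing mapping classes act by antiholomorphic isometries, so we may assume that $f$ is holomorphic. By the identity theorem, we may also shrink $U$.

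Let $P\subset\bigwedge^gH^1(\Sigma,\mathbb C)$ be the span of $\mathrm{LG}$ in its Plücker embedding. It is an irreducible representation of $\mathrm{Sp}(2g,\mathbb C)$, stable under conjugation. The wedge product defines an invariant non-degenerate bilinear form $(\ ,\ )$ on $P$.

Let $e(t)\in P$ be the wedge product of the normalized holomorphic forms of $C_t$. Then $(e(t),\overline{e(t)})$ is a constant multiple of $\det\operatorname{Im}\tau(t)$. The function $-\log\det\operatorname{Im}\tau$ is a potential for the Siegel metric, so composing it with $f$ changes it by a pluriharmonic function. Hence, after multiplying $e\circ f$ by a nowhere zero holomorphic function, we obtain a map $e'\colon U\to P$ with
$$(e'(t),\overline{e'(t)})=(e(t),\overline{e(t)}).$$
By the uniqueness principle,
$$(e'(t),\overline{e'(s)})=(e(t),\overline{e(s)})\qquad\text{for all }t,s\in U.\tag{6.1}$$

By Lemma 2.4(1), both $e(U)$ and $e'(U)$ span $P$. So (6.1) shows that $e(t)\mapsto e'(t)$ extends to a linear automorphism of $P$ preserving the form $(u,\bar v)$. By the same lemma, this automorphism preserves $\mathrm{LG}$. Every automorphism of $\mathrm{LG}$ comes from the symplectic group [Ch]. Thus there is a $\gamma\in\mathrm{Sp}(2g,\mathbb C)$ with $H_{f(t)}=\gamma H_t$, and $\gamma$ preserves $(u,\bar v)$ up to a scalar.

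Since $(\gamma u,\overline{\gamma v})=(u,\gamma^{-1}\bar\gamma\,\bar v)$, the element $\gamma^{-1}\bar\gamma$ acts on $P$ as a scalar. So $\bar\gamma=\pm\gamma$. If $\bar\gamma=-\gamma$, then $i\gamma$ is real and antisymplectic, and it exchanges the Siegel space with its conjugate. This is incompatible with $H_{f(t)}=\gamma H_t$. Therefore $\gamma\in\mathrm{Sp}(2g,\mathbb R)$.

Let $\mathcal J$ be the closure of $\tau(\mathcal T)$ in the Siegel space. It is the preimage of the closed Torelli locus, so it is an analytic subset of dimension $3g-3$. It is irreducible because $\mathcal T$ is connected. The intersection $\mathcal J\cap\gamma\mathcal J$ contains $\tau(U')$, which has dimension $3g-3$. Hence $\gamma\mathcal J=\mathcal J$.

The stabilizer $\Gamma$ of $\mathcal J$ in $\mathrm{Sp}(2g,\mathbb R)$ is a closed subgroup containing $\mathrm{Sp}(2g,\mathbb Z)$. By Zariski density, its Lie algebra is an ideal of $\mathfrak{sp}(2g,\mathbb R)$. It is a proper ideal, since $3g-3<g(g+1)/2$. So $\Gamma$ is discrete. But $\mathrm{Sp}(2g,\mathbb Z)$ is a maximal discrete subgroup of $\mathrm{Sp}(2g,\mathbb R)$ ([Ra]; see also [Bo]). We conclude that $\gamma\in\mathrm{Sp}(2g,\mathbb Z)$.

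By the Torelli theorem, $C_{f(t)}\cong C_t$ for all $t\in U$. Thus $U$ is covered by the countably many analytic subsets $\{t\mid f(t)=m(t)\}$, where $m$ runs over the mapping classes. By the Baire theorem, one of them has an interior point, and it is then all of $U$. ∎

## 7. Main theorem

We can now prove a precise form of Theorem 1.1, with the set $\mathcal S$ of Section 5.

**Theorem 7.1.** *Let $C$ be a curve in $\mathcal T^0\setminus\mathcal S$. For all $p$ outside a proper real analytic subset of $C$, the vector $\xi_p+\bar\xi_p$ lies in a real plane of strictly positive sectional curvature.*

*Proof.* For $c\in T$ and $p,r\in C$, put
$$G_c(p,r)=II(Q_r)(c)\wedge w(\eta,\kappa_r,p)\in\textstyle\bigwedge^{2g-1}H^0(2K).$$
In local trivializations, this is holomorphic in $p$ and antiholomorphic in $r$. So the common zeros of the $G_c$ form a closed complex analytic subset $W$ of the connected surface $C\times\overline C$.

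Suppose that no plane containing $\xi_p+\bar\xi_p$ has positive curvature. Then $(p,p)\in W$ by Proposition 3.2. It is therefore enough to show that $W$ does not contain the diagonal. By the uniqueness principle, this amounts to showing that $W\ne C\times\overline C$.

Assume that $W=C\times\overline C$. Since $C\notin\mathcal S$, the pair $(\eta,\kappa_r)$ is separating for $r$ in a non-empty open set. By Lemma 2.3, we can choose such an $r$ with $Q_r\neq0$. As $G_c(p,r)=0$ for all $c$ and $p$, the definition of a separating pair gives
$$\operatorname{Im}II(Q_r)\subset\kappa_r\cdot H.$$

Let $Z$ be the zero divisor of $\kappa_r$. We apply this inclusion to $\xi_x$ and use Theorem 2.2. We find that, for every $x\in C$, the quadratic differential $\eta_x\cdot Q_r(x,\cdot)$ vanishes on $Z$.

For general $x$, the form $\eta_x$ has neither a zero nor a pole on $Z$, because $\eta_z$ is not identically zero for any $z\in Z$. Hence $Q_r(x,\cdot)$ vanishes on $Z$, so it is a multiple of $\kappa_r$. By symmetry, $Q_r=\lambda\,\kappa_r\otimes\kappa_r$ for some $\lambda\in\mathbb C$. Since $Q_r$ vanishes on the diagonal, $\lambda=0$. This contradicts the choice of $r$. ∎

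To complete the proof of Theorem 1.1, recall that $\mathcal S$ is closed, nowhere dense and of measure zero by Theorem 5.1. Outside $\mathcal S$, Theorem 7.1 provides planes of positive curvature, while complex lines have negative curvature by (2.2). Finally, a Riemannian manifold is locally CAT(0) if and only if its sectional curvature is non-positive [BH, Chapter II.1, Appendix], and every non-empty open subset of $\mathcal T^0$ contains points outside $\mathcal S$.
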